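\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{assertion}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A short way to beat the $1/e$-strategy\\
(the late first arrival)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gnedin showed that the $1/e$-strategy of best choice is only one of many minimax
strategies, some better for all large numbers of items and some worse for every number.
We give a short proof of his results. All the minimax strategies required come from one
explicit family, which departs from the $1/e$-strategy only if nothing arrives before
time $7/8$. A separate short argument shows that the $1/e$-strategy cannot be improved
for all numbers of items at once.
\end{abstract}

\section{Introduction}

Let $n\geq1$ items of distinct quality be presented at independent times, each uniform on
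$[0,1]$. A player who does not know $n$ sees when each item arrives and how it compares
with its predecessors. She may choose one item, at the moment of its arrival, and wins if
it is the best of all. An item better than all its predecessors is a \emph{record}. The
\emph{$1/e$-strategy} chooses the first record after time $1/e$.

Bruss \cite{Bruss} proved that this strategy wins with probability above $1/e$ for every
$n$, which makes it minimax. It was long believed to be the only such strategy, and to be
optimal in stronger senses too. Bruss and Rogers \cite{BR20} disproved one version of
optimality, in a model with proportional increments. Gnedin \cite{Gnedin} compared
strategies for each $n$ separately. His main result consists of the following assertions,
in which `better' and `worse' refer to the winning probability of the $1/e$-strategy:
\begin{itemize}
\item[(i)] against any given distribution of $n$, some strategy is strictly better,
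\item[(ii)] many strategies have winning probability tending to $1/e$ as $n\to\infty$,
\item[(iii)] given $u$, a single strategy is strictly better for all $n\leq u$,
\item[(iv)] a simple strategy is at least as good for $n=2$ and strictly better for all
$n>2$,
\item[(v)] further strategies are strictly better for all $n>2$,
\item[(vi)] given $\ell\geq1$, some minimax strategy is better for all $n>\ell$,
\item[(vii)] some minimax strategy is strictly worse for every $n$, and yet always wins
with probability above $1/e$.
\end{itemize}

In \cite{Gnedin} the work lies in (iii), (vi) and (vii). There the $k$th arrival is given
its own cutoff time, the winning probability is differentiated in each cutoff, and the
signs of the derivatives are read from the optimal rules for known $n$. The cutoffs are
then moved in two inductions, the second of which is continued indefinitely to get (vii).

We need none of these steps. Assertions (i) and (iii) follow from the sign of one
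derivative. The other five follow from one identity,
\[
\text{advantage of $\sigma_r$ on $n$ items}
=\frac{1}{n\,8^n}\left[(1-r^n)\sum_{j=1}^{n-1}\frac1j-1\right],
\]
for explicit strategies $\sigma_r$, $0\leq r\leq1$. The bracket is monotone in $n$, and
$r$ determines where it changes sign. It is never below $-1$, and this keeps $\sigma_r$
minimax. The proof is complete at the end of Section 3.

Section 4 adds two facts which the proof does not use. For $\ell=1$ our strategy, like
Gnedin's, ties with the $1/e$-strategy at $n=2$; we show how to break the tie. We also
show that the $1/e$-strategy is undominated. This answers the question ($\ell=0$) left
open in the arXiv version of \cite{Gnedin}, to which all our references are made.

Several ingredients are borrowed. Passing over a late first arrival is Gnedin's device
for (iv), and the argument for (i) is his. Conditioning on the arrival time of the best
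item is standard. So is, in online algorithms, the idea of giving up some winning
probability when the first arrival is late, see \cite{FNS, Fujii}. In
\cite[Section 3]{Fujii} a first arrival at $t>1/e$ is accepted with probability $1/(et)$,
so a randomised relative of (vii) is implicit there. Our contribution to the proof is to
combine passing over and giving up in a proportion that can be tuned.

\section{The basic strategies}

As in \cite{Gnedin}, a strategy $\tau$ is any rule which decides from the observations
made so far, and it may end with no choice. Its winning probability on $n$ items is
$W(\tau,n)$, and against a distribution $\nu$ it is $\sum_n\nu_nW(\tau,n)$. By
exchangeability, the order in which the items appear is a uniform permutation,
independent of the set of arrival times.

We quote one result, the solution of the classical secretary problem \cite{Lindley, GM}:
for a known number $n$ of items in uniformly random order, the maximal winning
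probability $v_n$ tends to $1/e$. For fixed $n$ the times are only an independent
randomisation, so $W(\tau,n)\leq v_n$. Hence no strategy guarantees more than $1/e$, and
any strategy with $W(\tau,n)\geq1/e$ for all $n$ is minimax. In (i)--(vii) the quoted
result serves only to justify this name.

\subsection{The first and the second record}

Choosing the first arrival wins with probability $1/n$. Passing over it and choosing the
next record wins if, for some $k\geq2$, the $k$th arrival is the best overall and the
first arrival is the best of the first $k-1$. This has probability
\begin{equation}\label{second}
\sum_{k=2}^n\frac1n\cdot\frac1{k-1}=\frac{H_{n-1}}{n},
\qquad\text{where } H_m=\sum_{j=1}^m\frac1j,\quad H_0=0.
\end{equation}
Both probabilities are unchanged by conditioning on the set of arrival times.

\subsection{A single cutoff}

For $0<x<1$ let $\tau_x$ choose the first record after time $x$, and put
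$p_n(x)=W(\tau_x,n)$. Suppose the best item arrives at time $t>x$. With probability
$(1-t)^{n-1}$ it has no predecessor, and then it is chosen. Otherwise it is chosen
exactly when its best predecessor, whose arrival time is uniform on $[0,t]$, came before
$x$. The chance to win is thus $x/t+(1-x/t)(1-t)^{n-1}$, and integration gives
\begin{equation}\label{pn}
p_n(x)=-x\log x+\int_x^1\left(1-\frac xt\right)(1-t)^{n-1}\,{\rm d}t.
\end{equation}
The integral lies between $0$ and $1/n$, so $p_n(x)\to-x\log x$. For $x=1/e$ and
$t\geq3/4$ we have $1-x/t>1/2$, because $e>8/3$. Therefore
\begin{equation}\label{surplus}
p_n(1/e)-\frac1e>\frac12\int_{3/4}^1(1-t)^{n-1}\,{\rm d}t
=\frac{1}{2n\,4^n}\geq\frac1{n\,8^n}.
\end{equation}

\section{Better and worse strategies}

\subsection{An earlier cutoff}

\begin{assertion}
Assertions {\rm(i)} and {\rm(iii)} hold, with the strategy $\tau_x$ for any $x<1/e$
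close enough to $1/e$.
\end{assertion}

\begin{proof}
By (\ref{pn}),
\[
p_n'(x)=-\log x-1-\int_x^1\frac{(1-t)^{n-1}}{t}\,{\rm d}t,
\]
so $p_n'(1/e)<0$ for every $n$. A small decrease of $x$ from $1/e$ therefore strictly
increases each of $p_1,\dots,p_u$, which is (iii). Near $1/e$ the derivatives are bounded
uniformly in $n$. So $\sum_n\nu_np_n(x)$ can be differentiated termwise and also has a
negative derivative at $1/e$, which gives (i).
\end{proof}

\subsection{A family of minimax strategies}

Let $T$ be the time of the first arrival. For $0\leq r\leq1$ define $\sigma_r$ as
follows:
\begin{itemize}
\item if $T\leq7/8$, follow the $1/e$-strategy,
\item if $7/8<T\leq1-r/8$, pass over the first arrival and choose the next record,
\item if $T>1-r/8$, choose nothing.
\end{itemize}
This is a strategy, since $T$ is known by the time the first decision is due.

\begin{assertion}
For all $n\geq1$ and $0\leq r\leq1$,
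\begin{equation}\label{main}
W(\sigma_r,n)-p_n(1/e)=\frac{g_n(r)-1}{n\,8^n},
\qquad\text{where } g_n(r)=(1-r^n)H_{n-1}.
\end{equation}
Moreover $W(\sigma_r,n)>1/e$, so every $\sigma_r$ is minimax.
\end{assertion}

\begin{proof}
The strategies $\sigma_r$ and $\tau_{1/e}$ agree outside the event $T>7/8$, which has
probability $8^{-n}$. Condition on this event. Then $\tau_{1/e}$ chooses the first
arrival and wins with probability $1/n$. The strategy $\sigma_r$ gives up with
probability $r^n$, and otherwise wins with probability (\ref{second}). This proves
(\ref{main}). Since $g_n(r)\geq0$, the last claim follows from (\ref{surplus}).
\end{proof}

\begin{cor}
Assertions {\rm(ii)} and {\rm(iv)--(vii)} hold. For $\ell\geq2$ the strategy in {\rm(vi)}
can be taken strictly worse for all $n\leq\ell$ and strictly better for all $n>\ell$.
\end{cor}

\begin{proof}
By (\ref{main}) we only have to compare $g_n(r)$ with $1$.

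For $r=1$ all the $g_n$ vanish. This is (vii).

For $r=0$ we have $g_1=0$, $g_2=1$ and $g_n>1$ for $n>2$. This is (iv), and (vi) with
$\ell=1$.

For $0<r<1$ the sequence $g_n(r)$ increases strictly in $n$. Let $\ell\geq2$. The
continuous function $g_\ell+g_{\ell+1}$ is at least $5/2$ at $r=0$ and vanishes at $r=1$,
so it equals $2$ at some $r\in(0,1)$. There $g_\ell(r)<1<g_{\ell+1}(r)$, which gives (vi)
in the stated form. Likewise every $r\leq1/2$ serves for (v), since then
$g_3(r)\geq21/16$.

Finally, the right side of (\ref{main}) tends to $0$, so $W(\sigma_r,n)\to1/e$ for every
$r$. These strategies have pairwise different winning probabilities at $n=2$, so we have
a continuum of examples for (ii).
\end{proof}

This completes the proof of (i)--(vii).

\paragraph{Remark} For $r>0$ the strategy $\sigma_r$ remembers $T$. In this it resembles
Gnedin's examples for (v). His examples for (ii), (vi) and (vii) instead accept the $k$th
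arrival if it is a record and comes after a cutoff $a_k$. The assertions do not require
that form, but his criterion for (ii) is also quickly checked along his lines. Suppose
all $a_k>0$ and $a_k\to1/e$. Given small $\delta>0$, take $j$ with $|a_k-1/e|<\delta$ for
$k>j$. With probability tending to $1$, the first $j$ arrivals precede
$\min(a_1,\dots,a_j,1/e)$. The strategy then agrees with $\tau_{1/e}$ unless the best
item seen by time $1/e+\delta$ came after $1/e-\delta$, an event of probability at most
$2e\delta$. So its winning probability tends to $1/e$.

\section{The limits of improvement}

\subsection{Strict improvement for $n>1$}

Here we restart the game if an initial interval is empty, as in
\cite[Section 4.2]{Gnedin}.

\begin{assertion}
Some minimax strategy is strictly better than the $1/e$-strategy for all $n>1$.
\end{assertion}

\begin{proof}
Let $\rho$ choose the first record which either is the second arrival or comes after time
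$1/3$, and let $z=1/200$. We claim that $W(\rho,n)>p_n(z)$ for $n\geq2$.

Whether or not $T>1/3$, the probability that $\rho$ wins at one of the first two arrivals
is $1/n$. In particular $W(\rho,2)=1/2>(1-z^2)/2=p_2(z)$. For $n\geq3$, $\rho$ wins at a
later arrival if the best item comes after $1/3$, the next two in quality come before
$1/3$, and the second arrival is not a record. The items arriving before $1/3$ are in
uniformly random order, so this event has probability
$\frac23\cdot\frac19\cdot\frac12=\frac1{27}$. Since $-z\log z<0.03<1/27$, formula
(\ref{pn}) gives $W(\rho,n)\geq1/n+1/27>p_n(z)$, as claimed.

Define $y\in(0,1/e)$ by $y+(1-y)z=1/e$. Follow $\tau_{1/e}$ if $T\leq y$. Otherwise
rescale $[y,1]$ to $[0,1]$ and follow $\rho$. In the latter case the rescaled times are
independent and uniform, and $\tau_{1/e}$ acts on them as $\tau_z$. So the advantage over
$\tau_{1/e}$ is $(1-y)^n[W(\rho,n)-p_n(z)]$, which is positive for $n\geq2$. For $n=1$
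the winning probability is $\frac23(1-y)>\frac23(1-1/e)>1/e$.
\end{proof}

\subsection{No improvement for all $n$}

Geometric distributions of $n$ are used in \cite{Gnedin} to show that $\tau_x$ is
undominated for $x<1/e$. We reach $x=1/e$ by Blyth's method of limiting priors
\cite{Blyth}. The geometric distribution is produced inside a larger game, in the spirit
of the embedding of Bruss and Rogers \cite{BR91}.

\begin{assertion}
If a strategy $\tau$, possibly randomised, has $W(\tau,n)\geq p_n(1/e)$ for all $n$, then
equality holds for all $n$.
\end{assertion}

\begin{proof}
Put $\Delta_n=W(\tau,n)-p_n(1/e)\geq0$ and fix $0<\varepsilon<1$. Define
$\tau^\varepsilon$ as follows. Choose nothing up to time $\varepsilon$. Afterwards retain
only the items which beat everything seen by time $\varepsilon$, and apply $\tau$ to
these, with $[\varepsilon,1]$ rescaled to $[0,1]$.

Out of $m$ items, those retained are the best $K$, where $K\leq m$ is the largest number
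such that the best $K$ all arrive after $\varepsilon$. Given $K$, their rescaled times
are independent and uniform. Hence
\[
W(\tau^\varepsilon,m)=\sum_{k=1}^m{\mathbb P}(K=k)\,W(\tau,k),
\qquad {\mathbb P}(K=k)=\varepsilon(1-\varepsilon)^k\ \text{ for } k<m.
\]
The records of the retained sequence are exactly the records after time $\varepsilon$.
So the same construction turns $\tau_{1/e}$ into $\tau_x$, where
$x=1/e+\varepsilon(1-1/e)$. Comparing the two sums, we get for $m>n$
\[
v_m\geq W(\tau^\varepsilon,m)\geq p_m(x)+\varepsilon(1-\varepsilon)^n\Delta_n.
\]
Letting $m\to\infty$ yields $\varepsilon(1-\varepsilon)^n\Delta_n\leq1/e+x\log x$. The
right side is $O(\varepsilon^2)$, since it is smooth in $x$ and vanishes together with
its derivative at $x=1/e$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
$\Delta_n=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Blyth} Blyth, C.R. (1951) On minimax statistical decision procedures and their
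admissibility, {\it Ann. Math. Statist.} {\bf 22}, 22--42.

\bibitem{Bruss} Bruss, F.T. (1984) A unified approach to a class of best choice problems
with an unknown number of options, {\it Ann. Probab.} {\bf 12}, 882--889.

\bibitem{BR91} Bruss, F.T. and Rogers, L.C.G. (1991) Embedding optimal selection problems
in a Poisson process, {\it Stoch. Proc. Appl.} {\bf 38}, 267--278.

\bibitem{BR20} Bruss, F.T. and Rogers, L.C.G. (2020) Answer to an open question
concerning the $1/e$-strategy for best choice under no information, arXiv:2012.13288.

\bibitem{FNS} Feldman, M., Naor, J. and Schwartz, R. (2011) Improved competitive ratios
for submodular secretary problems, {\it Proc. APPROX 2011}, 218--229.

\bibitem{Fujii} Fujii, K. (2019) An improved algorithm for the submodular secretary
problem with a cardinality constraint, arXiv:1905.04941.

\bibitem{GM} Gilbert, J.P. and Mosteller, F. (1966) Recognizing the maximum of a
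sequence, {\it J. Amer. Statist. Assoc.} {\bf 61}, 35--73.

\bibitem{Gnedin} Gnedin, A. (2021) How to beat the $1/e$-strategy of best choice (the
random arrivals problem), arXiv:2102.10672. Journal version: The best choice problem with
random arrivals: how to beat the $1/e$-strategy, {\it Stoch. Proc. Appl.}

\bibitem{Lindley} Lindley, D.V. (1961) Dynamic programming and decision theory,
{\it Appl. Statist.} {\bf 10}, 39--51.

\end{thebibliography}

\end{document}
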